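\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ga}{\mathrm{Gal}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Reduced bases and algebraic groups over polynomial rings]{Applications of reduced bases to algebraic groups over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a reductive group over a field $k$ of characteristic zero. We give a short proof, using no buildings, of the theorem of Abramenko, Rapinchuk and Rapinchuk that each finite subgroup of $G(k[t])$ can be conjugated into $G(k)$. The main step is the choice of a basis of $k[t]^n$ of least total degree. The same argument proves the Raghunathan--Ramanathan theorem in characteristic zero, and it does not require $G$ to be connected.
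\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

In their 1882 memoir on algebraic functions \cite{DW}, Dedekind and Weber made use of bases of $k[t]$-modules that are adapted to the degree at infinity. Such \emph{reduced bases} lie behind the splitting of vector bundles on the projective line, and behind Harder's theorem that unimodular quadratic forms over $k[t]$ are constant in characteristic $\neq 2$ (see \cite[Ch.~VII]{Lam}). For a general reductive group, their role is usually taken over by a Bruhat--Tits building. We will show that in characteristic zero, reduced bases of $k[t]^n$ are enough to prove the two main theorems of Abramenko, Rapinchuk and Rapinchuk \cite{ARR}. Throughout, a linear algebraic group is called \emph{reductive} if its identity component is reductive.

The first theorem concerns finite subgroups.

\begin{thm}\label{T:I1}
Let $k$ be a field of characteristic $0$ and $G$ a reductive $k$-group. For each finite subgroup $\Gamma \subset G(k[t])$, there is $g \in G(k[t])$ with $g^{-1} \Gamma g \subset G(k)$.
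\end{thm}

The second is the cohomological form, in characteristic zero, of the theorem of Raghunathan and Ramanathan \cite{RagRam} on torsors over the affine line.

\begin{thm}\label{T:I2}
Let $k$ and $G$ be as above, and let $\ell/k$ be a finite Galois extension. The inclusion $G(\ell) \subset G(\ell[t])$ induces a bijection
$$
H^1(\Ga(\ell/k) , G(\ell)) \longrightarrow H^1(\Ga(\ell/k) , G(\ell[t])).
$$
\end{thm}

The proofs in \cite{ARR} apply the Bruhat--Tits Fixed Point Theorem to a product of affine buildings. They depend on the determination by Soul\'e \cite{Soule} and Margaux \cite{Marg} of a fundamental domain for $G(k[t])$ and of the stabilizers of its points. They also need a theorem of Stavrova \cite{Stav} to pass beyond simply connected groups. An earlier proof of the Raghunathan--Ramanathan theorem, due to Gille \cite{Gille}, uses buildings as well, and the method of \cite{ARR} has recently been carried over to $\mathrm{PGL}_2$ over Laurent polynomials \cite{RRR}.

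We deduce both theorems from the following statement.

\begin{thm}\label{T:I3}
Let $k$ and $G$ be as above, and let $X$ be an affine $k$-variety that is homogeneous under $G$. For each $x \in X(k[t])$, there is $g \in G(k[t])$ with $x = g \cdot x(0)$.
\end{thm}

When the stabilizers are connected, Theorem \ref{T:I3} also follows from \cite{RagRam}; our contribution is a direct proof. It takes place inside $\GL_n$ and has three steps. We view $x$ as a vector of polynomials in a representation of $\GL_n$, and attach to it a Galois-invariant degree function by taking a barycenter in an affine space over $\Q$. In a reduced basis for this function, $x$ becomes a constant vector plus terms of positive weight for a diagonal cocharacter. These terms are then removed one at a time by unipotent matrices. Apart from basic facts on quotients, we use only Matsushima's criterion and standard properties of maximal tori. No root systems, no reduction to simple or quasi-split groups, and no results on torsors over $\mathbb{A}^1$ or $\mathbb{P}^1$ are needed.

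Each step has a precedent. Lemma \ref{L:const} is a weak form of the reduction of structure to finite subgroups due to Chernousov, Gille and Reichstein \cite{CGR}. Lemma \ref{L:red} is the classical argument for reduced bases, with one averaging added. Lemma \ref{L:unip} is a version over $k[t]$ of a result of Kraft and Kuttler, for which see \cite[Theorem 3.3]{BMRT}. The first step can be viewed as a concrete substitute for extending a torsor to a root stack (cf.\ \cite{BIS}). The other two are close in spirit to Wedhorn's treatment \cite{Wed} of torsors on $\mathbb{P}^1$, which also combines an affine quotient of $\GL_n$ with a graded lifting argument. All three lemmas are proved in full below.

\section{The action of $G(k[t])$ on affine homogeneous spaces}\label{S:action}

\noindent {\bf 2.1. Notations and standard facts.} From now on, $k$ is a field of characteristic $0$. We use the following facts about linear algebraic groups over such fields.

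\begin{itemize}
\item[(A)] (Matsushima's criterion, \cite[Theorem A]{Rich}.) If $H$ is a closed subgroup of a reductive group $G$, then $G/H$ is affine if and only if $H$ is reductive.

\item[(B)] The orbit of a $k$-point $z$ under a $k$-group $G$ is a smooth $k$-variety. It is isomorphic to the quotient of $G$ by the stabilizer of $z$, and its tangent space at $z$ is $\mathrm{Lie}(G) \cdot z$ \cite[6.7]{Borel}. An affine $G$-variety over $k$ has a closed equivariant $k$-embedding into a finite-dimensional representation \cite[1.12]{Borel}.

\item[(C)] A linear algebraic group has a maximal torus defined over the ground field, and its maximal tori are conjugate over an algebraic closure \cite[18.2, 11.3]{Borel}. In a reductive group, a maximal torus has finite index in its normalizer \cite[8.10, 13.17]{Borel}.
\end{itemize}

Let $K = k(\!(1/t)\!)$. Fix algebraic closures $\bar{k} \subset \bar{K}$, and put $\mathscr{G} = \Ga(\bar{K}/K)$; this group preserves $\bar{k}$. The degree in $t$ is the negative of a complete discrete valuation of $K$. It therefore has a unique extension $\deg \colon \bar{K} \to \Q \cup \{ -\infty \}$, which is $\mathscr{G}$-invariant, vanishes on $\bar{k}^{\times}$, and has bounded denominators on each finite extension of $K$. Let $\mathcal{O} \subset \bar{K}$ be the ring of elements of degree $\leq 0$. The degree of a vector in $\bar{K}^n$ is the largest degree of its coordinates. It is preserved by $\mathscr{G}$ and by $\GL_n(\bar{k})$.

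In subsections 2.2--2.4, we fix a reductive $k$-subgroup $H \subset \GL_n$ and set $Y = \GL_n/H$. By (A) and (B), we may regard $Y$ as a \emph{closed} orbit in a representation $W$ of $\GL_n$ over $k$. Let $w_0 \in W$ be the base point of $Y$, so that $H$ is its stabilizer. We write $W[t] = W \otimes_k k[t]$.

\vskip2mm

\noindent {\bf 2.2. A barycenter.} Any point of $Y(K)$ can be moved to $w_0$ by a matrix over $\bar{K}$. We first choose this matrix so that its Galois conjugates differ from it by constant matrices.

\begin{lemma}\label{L:const}
For each $w \in Y(K)$, there is $h \in \GL_n(\bar{K})$ such that $hw = w_0$ and
\begin{equation}\label{E:const}
\sigma(h) \in \GL_n(\bar{k}) \, h \quad \text{for all} \ \ \sigma \in \mathscr{G}.
\end{equation}
\end{lemma}
\begin{proof}
Choose a maximal torus $T$ of $H$ defined over $k$, and a maximal torus $S$ of the stabilizer of $w$ defined over $K$. Let $N$ be the normalizer of $T$ in $H$. Since $N/T$ is finite, $N(\bar{K}) = N(\bar{k}) T(\bar{K})$. The set
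$$
P = \{ h \in \GL_n(\bar{K}) \ \vert \ hw = w_0, \ \ hSh^{-1} = T \}
$$
is $\mathscr{G}$-stable, and it is nonempty by the conjugacy of maximal tori. For any $h \in P$, we have
$$
P = N(\bar{K}) \, h = N(\bar{k}) \, T(\bar{K}) \, h = N(\bar{k}) \, h \, S(\bar{K}).
$$
So the abelian group $S(\bar{K})$ acts transitively, by right multiplication, on $\mathscr{A} = N(\bar{k}) \backslash P$. All points have the same stabilizer, namely $D = h^{-1} T(\bar{k}) h$. The quotient
$$
S(\bar{K})/D \simeq (\bar{K}^{\times}/\bar{k}^{\times})^{\dim T}
$$
is divisible and torsion-free, because $\bar{K}$ and $\bar{k}$ are algebraically closed. It is thus a $\Q$-vector space, and $\mathscr{A}$ is an affine space under it.

The group $\mathscr{G}$ acts on $\mathscr{A}$, and it does so by affine maps since $\sigma(hs) = \sigma(h)\sigma(s)$. Its orbits are finite, as a matrix over $\bar{K}$ has finitely many Galois conjugates. The barycenter of an orbit is a fixed point, and any $h \in P$ representing it satisfies (\ref{E:const}).
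\end{proof}

\vskip1mm

\noindent {\bf 2.3. Reduced bases.} The next lemma involves neither $H$ nor $Y$.

\begin{lemma}\label{L:red}
Let $h \in \GL_n(\bar{K})$ satisfy {\rm (\ref{E:const})}. Then there are a matrix $g \in \GL_n(k[t])$, a diagonal cocharacter $\lambda \colon \mathbb{G}_m \to \GL_n$, and an element $\tau \in \bar{K}$ of positive degree such that
$$
h \, g \, \lambda(\tau) \in \GL_n(\mathcal{O}).
$$
\end{lemma}
\begin{proof}
For $v \in \bar{K}^n$, set $\delta(v) = \deg(hv)$. For $c \in \bar{K}$ and $\sigma \in \mathscr{G}$, we have
$$
\delta(v + v') \leq \max(\delta(v) , \delta(v')), \qquad \delta(cv) = \deg c + \delta(v), \qquad \delta(\sigma v) = \delta(v).
$$
The last equality holds because $\deg(h \, \sigma(v)) = \deg(\sigma(h)\sigma(v))$ by (\ref{E:const}). The entries of $h$ lie in a finite extension of $K$, so $\delta(K^n \setminus \{0\}) \subset \frac{1}{d}\Z$ for some integer $d \geq 1$. Moreover, any basis $e_1, \ldots , e_n$ of $k[t]^n$ satisfies
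$$
\textstyle \sum_i \delta(e_i) \geq \deg \det (he_1, \ldots , he_n) = \deg \det h.
$$
We can therefore choose a basis for which this sum is minimal. Put $a_i = \delta(e_i)$, and number the basis so that $a_1 \leq \cdots \leq a_n$. We claim that
\begin{equation}\label{E:red}
\textstyle \delta\bigl( \sum_i x_i e_i \bigr) = \max_i \, (\deg x_i + a_i) \quad \text{for all} \ \ x_1, \ldots , x_n \in \bar{K}.
\end{equation}

Suppose that the left side is smaller than the right side, and let $j$ be the last index at which the maximum is attained. Dropping the terms with $i > j$ and dividing by $x_j$, we find $y_i \in \bar{K}$ such that
\begin{equation}\label{E:less}
\textstyle \delta\bigl( e_j + \sum_{i < j} y_i e_i \bigr) < a_j.
\end{equation}
The finitely many $\mathscr{G}$-conjugates of this vector satisfy the same inequality. So does their average, since nonzero rational numbers have degree $0$. Hence we may assume that all $y_i$ lie in $K$. Write $y_i = p_i + r_i$ with $p_i \in k[t]$ and $\deg r_i < 0$. Then $\delta(r_i e_i) < a_i \leq a_j$, so (\ref{E:less}) still holds with $p_i$ in place of $y_i$. Replacing $e_j$ by $e_j + \sum_{i<j} p_i e_i$ now gives a basis of $k[t]^n$ with a smaller sum. This contradiction proves (\ref{E:red}).

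Let $g$ be the matrix with columns $e_1, \ldots , e_n$, let $\tau$ be a $d$-th root of $t$, and let $\lambda(s) = \mathrm{diag}(s^{-da_1}, \ldots , s^{-da_n})$. By (\ref{E:red}), the matrix $b = hg\lambda(\tau)$ satisfies $\deg(bv) = \deg v$ for all $v \in \bar{K}^n$. Thus $b\,\mathcal{O}^n = \mathcal{O}^n$, as required.
\end{proof}

\vskip1mm

\noindent {\bf 2.4. Removing the terms of positive weight.} Let $\lambda$ be a diagonal cocharacter of $\GL_n$. It defines a grading $W = \bigoplus_{m \in \Z} W_m$, where $\lambda(s)$ acts on $W_m$ as $s^m$. For $u \in W[t]$, let $u_m \in W_m[t]$ denote its component of weight $m$. The Lie algebra $\mathfrak{gl}_n$ is graded in the same way by the adjoint action.

\begin{lemma}\label{L:unip}
Let $u \in Y(k[t])$. Assume that $u_m = 0$ for all $m < 0$ and that $z := u_0$ does not depend on $t$. Then $u \in \GL_n(k[t]) \cdot z$.
\end{lemma}
\begin{proof}
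If $u \neq z$, let $m > 0$ be the least positive weight with $u_m \neq 0$. Every polynomial $f$ on $W$ that vanishes on $Y$ vanishes at $\lambda(s)u$. This gives the identity
$$
f(z + s^m u_m + s^{m+1} u_{m+1} + \cdots) = 0 \quad \text{in} \ \ k[s,t].
$$
Setting $s = 0$ yields $f(z) = 0$. Since $Y$ is closed, $z \in Y(k)$. Taking the coefficient of $s^m$ yields $(d_z f)(u_m) = 0$. So the coefficients of the polynomial $u_m$ lie in the tangent space $T_z Y = \mathfrak{gl}_n(k) \cdot z$.

As $z$ has weight $0$, the map $A \mapsto Az$ preserves weights. Hence $u_m = Az$ for some $A \in \mathfrak{gl}_n(k[t])$ of weight $m$. In every representation, $A$ raises weights by $m > 0$ and is therefore nilpotent. Thus $\exp(-A) \in \GL_n(k[t])$, and
$$
\exp(-A) \, u = u - Au + \tfrac{1}{2}A^2u - \cdots = z + (\text{terms of weight} > m).
$$
We repeat this with $\exp(-A)u$ in place of $u$. Since $W$ has finitely many weights, we reach $z$ after finitely many steps.
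\end{proof}

\vskip1mm

\noindent {\bf 2.5. Proof of Theorem \ref{T:I3}.} Let $H \subset G$ be the stabilizer of $x(0)$. Then $G/H \simeq X$ is affine, so $H$ is reductive by (A). Choose a closed $k$-embedding $G \subset \GL_n$. In the notations of subsection 2.1,
$$
X = G/H \subset \GL_n/H = Y \subset W \quad \text{and} \quad x(0) = w_0.
$$
Take $h$ as in Lemma \ref{L:const} for the point $x \in Y(K)$, and then $g$, $\lambda$, $\tau$ as in Lemma \ref{L:red}. Put $b = hg\lambda(\tau) \in \GL_n(\mathcal{O})$ and $u = g^{-1}x \in Y(k[t])$. Then
$$
\sum_m \tau^{-m} u_m = \lambda(\tau)^{-1} u = b^{-1} h x = b^{-1} w_0 \in W \otimes_k \mathcal{O}.
$$
So the coordinates of $u_m$ are polynomials of degree at most $m \cdot \deg \tau$. It follows that $u_m = 0$ for $m < 0$ and that $z = u_0$ is constant.

By Lemma \ref{L:unip}, we have $x = g_1 z$ for some $g_1 \in \GL_n(k[t])$. Evaluating at $0$, we see that $x = g_2 \cdot x(0)$, where $g_2 = g_1 \, g_1(0)^{-1}$. Finally, for every $c \in \bar{k}$, the coset $g_2(c)H = x(c)$ lies in $G/H$, so $g_2(c) \in G(\bar{k})$. Hence $g_2 \in G(k[t])$. \hfill $\Box$

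\section{Two auxiliary results}\label{S:aux}

Both statements in this section are classical; the first goes back to Weil \cite{Weil}, and the second is Hilbert's Theorem 90 for $k[t]$. We include the proofs.

\begin{lemma}\label{L:rigid}
Let $\Gamma$ be a finite group and $G$ a linear algebraic group over $\bar{k}$. Let $R \subset G^{\Gamma}$ be the closed subvariety of homomorphisms $\Gamma \to G$. Then every orbit of $G$, acting on $R$ by conjugation, is open and closed in $R$.
\end{lemma}
\begin{proof}
A tangent vector to $R$ at $\rho$ has the form $(\zeta(\gamma)\rho(\gamma))_{\gamma \in \Gamma}$, where $\zeta \colon \Gamma \to \mathrm{Lie}(G)$ satisfies
$$
\zeta(\gamma\gamma') = \zeta(\gamma) + \mathrm{Ad}(\rho(\gamma)) \, \zeta(\gamma').
$$
Averaging over $\gamma'$ gives $\zeta(\gamma) = B - \mathrm{Ad}(\rho(\gamma))B$, where $B$ is the mean value of $\zeta$. So every tangent vector to $R$ at $\rho$ is tangent to the orbit of $\rho$. As the orbit is smooth and locally closed, $R$ is smooth at $\rho$ of the same dimension, and the orbit contains a neighborhood of $\rho$. Thus all orbits are open, and hence also closed.
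\end{proof}

\begin{lemma}\label{L:90}
Let $\ell/k$ be a finite Galois extension. Every $1$-cocycle $\xi \colon \Ga(\ell/k) \to \GL_n(\ell[t])$ has the form $\xi_{\sigma} = b \, \sigma(b)^{-1}$ with $b \in \GL_n(\ell[t])$.
\end{lemma}
\begin{proof}
Let $M \subset \ell[t]^n$ be the set of vectors fixed by the semilinear action $v \mapsto \xi_{\sigma}\sigma(v)$. It is a submodule of a free $k[t]$-module of finite rank, so it is free. By Galois descent for vector spaces, $\ell \otimes_k M = \ell[t]^n$. A basis of $M$ therefore forms the columns of a matrix $b \in \GL_n(\ell[t])$, and $\xi_{\sigma}\sigma(b) = b$.
\end{proof}

\section{Finite subgroups}\label{S:finite}

\noindent {\it Proof of Theorem \ref{T:I1}.} Consider the tuple $x = (\gamma)_{\gamma \in \Gamma} \in G(k[t])^{\Gamma}$. For each $c \in \bar{k}$, its value $x(c)$ is the evaluation homomorphism $\gamma \mapsto \gamma(c)$. Let $X \subset G^{\Gamma}$ be the orbit of the $k$-point $x(0)$ under conjugation. By Lemma \ref{L:rigid}, $X$ is open and closed in the variety of homomorphisms $\Gamma \to G$. In particular, it is affine, and since the affine line is connected, $x \in X(k[t])$. Theorem \ref{T:I3} now provides $g \in G(k[t])$ such that
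$$
\gamma = g \, \gamma(0) \, g^{-1} \quad \text{for all} \ \ \gamma \in \Gamma.
$$
Hence $g^{-1}\Gamma g \subset G(k)$. \hfill $\Box$

\section{The Raghunathan--Ramanathan theorem}\label{S:RR}

Fix a closed $k$-embedding $G \subset \GL_n$, and let $X = \GL_n/G$, with base point $o$. This variety is affine by (A), so Theorem \ref{T:I3} applies to the action of $\GL_n$ on it.

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:I2}.} Evaluation at $t = 0$ gives a left inverse of the map in question, so we need only prove surjectivity. Let $\xi$ be a cocycle with values in $G(\ell[t])$. By Lemma \ref{L:90}, $\xi_{\sigma} = b \, \sigma(b)^{-1}$ for some $b \in \GL_n(\ell[t])$. The point $x = b^{-1} o \in X(\ell[t])$ satisfies $\sigma(x) = b^{-1}\xi_{\sigma} o = x$ for all $\sigma$, so it lies in $X(k[t])$. Write $x = g \cdot x(0)$ with $g \in \GL_n(k[t])$. The matrix $c = b \, g \, b(0)^{-1}$ fixes $o$, hence belongs to $G(\ell[t])$. Since $\sigma(g) = g$, we obtain
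$$
c^{-1} \, \xi_{\sigma} \, \sigma(c) = b(0) \, \sigma(b(0))^{-1} = \xi_{\sigma}(0).
$$
So $\xi$ is equivalent to a cocycle with values in $G(\ell)$. \hfill $\Box$

\vskip2mm

The geometric form of the theorem also follows directly. There is no need to check first that the torsor becomes trivial over $\bar{k}$.

\begin{cor}\label{C:RR}
Let $G$ be a reductive group over a field $k$ of characteristic $0$. Every $G$-torsor $E$ over $\mathbb{A}^1_k$ is the pullback of a $G$-torsor over $\mathrm{Spec}\: k$.
\end{cor}
\begin{proof}
Finitely generated projective $k[t]$-modules are free, so the $\GL_n$-torsor induced by $E$ is trivial. Thus there is a $G$-equivariant morphism $E \to \GL_n$. It descends to a morphism $x \colon \mathbb{A}^1_k \to X$, and $E$ is the pullback along $x$ of the $G$-torsor $\GL_n \to X$. Write $x = g \cdot x(0)$ with $g \in \GL_n(k[t])$. Left multiplication by $g$ identifies the pullback along the constant map $x(0)$ with $E$.
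\end{proof}

\begin{thebibliography}{99}

\bibitem{ARR} P.~Abramenko, A.S.~Rapinchuk, I.A.~Rapinchuk, {\it Applications of the Fixed Point Theorem for group actions on buildings to algebraic groups over polynomial rings}, arXiv:2208.09353.

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange, {\it Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. {\bf 365} (2013), 3643--3673.

\bibitem{BIS} D.~Bejleri, G.~Inchiostro, M.~Satriano, {\it Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem{Borel} A.~Borel, {\it Linear Algebraic Groups}, 2nd ed., GTM {\bf 126}, Springer, 1991.

\bibitem{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, {\it Resolving $G$-torsors by abelian base extensions}, J. Algebra {\bf 296} (2006), 561--581.

\bibitem{DW} R.~Dedekind, H.~Weber, {\it Theorie der algebraischen Functionen einer Ver\"anderlichen}, J. Reine Angew. Math. {\bf 92} (1882), 181--290.

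\bibitem{Gille} P.~Gille, {\it Torseurs sur la droite affine}, Transform. Groups {\bf 7} (2002), 231--245; erratum, {\bf 10} (2005), 267--269.

\bibitem{Lam} T.Y.~Lam, {\it Serre's Problem on Projective Modules}, Springer, 2006.

\bibitem{Marg} B.~Margaux, {\it The structure of the group $G(k[t])$: variations on a theme of Soul\'e}, Algebra Number Theory {\bf 3} (2009), 393--409.

\bibitem{RagRam} M.S.~Raghunathan, A.~Ramanathan, {\it Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. {\bf 93} (1984), 137--145.

\bibitem{RRR} A.S.~Rapinchuk, I.A.~Rapinchuk, A.~Roy, {\it Products of trees and $\mathrm{PGL}_2$-torsors over the punctured affine line}, arXiv:2608.18934.

\bibitem{Rich} R.W.~Richardson, {\it Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. {\bf 9} (1977), 38--41.

\bibitem{Soule} C.~Soul\'e, {\it Chevalley groups over polynomial rings}, Homological Group Theory (Durham, 1977), London Math. Soc. Lecture Note Ser. {\bf 36}, 1979, 359--367.

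\bibitem{Stav} A.~Stavrova, {\it Homotopy invariance of non-stable $K_1$-functors}, J. K-Theory {\bf 13} (2014), 199--248.

\bibitem{Wed} T.~Wedhorn, {\it Extension and lifting of $G$-bundles on stacks}, arXiv:2311.05151.

\bibitem{Weil} A.~Weil, {\it Remarks on the cohomology of groups}, Ann. of Math. (2) {\bf 80} (1964), 149--157.

\end{thebibliography}

\end{document}
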